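\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\aff}{\mathbf{a}}
\newcommand{\gkd}{\operatorname{GKdim}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ev}{^{\mathrm{ev}}}
\newcommand{\od}{^{\mathrm{odd}}}

\begin{document}

\title[GK dimensions via two-parameter Hecke algebras]{Gelfand--Kirillov dimensions of highest weight modules via two-parameter Hecke algebras}
\author{Claude}
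\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B10; Secondary 20C08, 05E10}
\keywords{Lusztig's $\aff$-function, Gelfand--Kirillov dimension, Robinson--Schensted shape, Jucys--Murphy element}

\begin{abstract}
Bai, Xiao and Xie expressed Lusztig's $\aff$-function on classical Weyl groups, and the Gelfand--Kirillov dimensions of all simple highest weight modules of classical Lie algebras, in terms of Robinson--Schensted shapes. We give a short proof of their formulas. Types $B$ and $D$ are both deduced from type $A$ by moving the two parameters of the Hecke algebra of type $B$, and the passage rests on the fact that a bounded polynomial is constant. The Barbasch--Vogan classification of cells, domino insertion and hollow tableaux are not needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{GK dimensions and Lusztig's $\aff$-functions}

Let $\mathfrak g$ be a classical complex Lie algebra, with Cartan subalgebra $\mathfrak h$ and root system $\Phi$. For $\lambda\in\mathfrak h^*$, write $L(\lambda)$ for the simple module of highest weight $\lambda-\rho$. Its Gelfand--Kirillov (GK) dimension is determined by one value of Lusztig's $\aff$-function on the integral Weyl group of $\lambda$. In type $A$ this leads to a formula in terms of Robinson--Schensted insertion, due to Joseph \cite{Jo78} for regular integral weights and to Bai--Xie \cite{BX} in general. Bai--Xiao--Xie \cite{BXX} found the formulas for types $B$, $C$ and $D$ and applied them to Harish-Chandra modules. Their algorithm has since been used in work on annihilator varieties, see for example \cite{BGWX,BJL}.

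The proof in \cite{BXX} has two substantial parts. The first computes $\aff$ from the Barbasch--Vogan classification of cells in types $B$ and $D$ \cite{BV}. The second is needed because, in type $D$, the signed permutation read off from a weight may lie outside the Weyl group. It uses Garfinkle's domino insertion \cite{Ga}, van Leeuwen's comparison theorem \cite{vL}, and an analysis of bumping in terms of hollow tableaux. We know of no other proof. In this paper both parts are replaced by one argument, which occupies \S\ref{sec:af}. We do not revisit the applications to Harish-Chandra modules.

\subsection{The formula for $\aff$-functions}

The box $(k,l)$ of a Young diagram $p$, in row $k$ and column $l$, has \emph{content} $l-k$. Let $p\ev$ and $p\od$ be the sets of boxes of even and of odd content, and put
\[
F_a(p)=\sum_{(k,l)\in p}(k-1),\qquad
F_b(p)=\sum_{(k,l)\in p\od}(k-1),\qquad
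F_d(p)=\sum_{(k,l)\in p\ev}(k-1).
\]
Let $\gamma$ be a finite sequence in one coset of $\Z$ in $\C$, ordered by real part. We denote by $p(\gamma)$ its Robinson--Schensted shape, equal entries being treated as increasing from left to right. We write $F_a(\gamma)$ for $F_a(p(\gamma))$, and similarly for $F_b$ and $F_d$.

Let $W_n\subset\fS_{2n}$ be the group of permutations $w$ of $\{-n,\dots,-1,1,\dots,n\}$ with $w(-k)=-w(k)$. It is the Weyl group of type $B_n$ or $C_n$, with simple reflections $t=(-1,1)$ and $s_k=(k,k+1)(-k,-k-1)$ for $1\le k<n$. The elements $ts_1t,s_1,\dots,s_{n-1}$ generate the Weyl group $W_n'$ of type $D_n$; we let $W_1'$ be trivial. For $w\in W_n$, set
\[
{}^-w=(w(-n),\dots,w(-1),w(1),\dots,w(n)),\qquad p_w=p({}^-w).
\]

\begin{Thm}\label{thm1}
Let $w\in W_n$, and let $w'$ be the one of $w$, $tw$ that lies in $W_n'$.
\begin{itemize}
\item[(1)] In $W_n$ we have $\aff(w)=F_b(p_w)$.
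\item[(2)] In $W_n'$ we have $\aff(w')=F_d(p_w)$.
\end{itemize}
\end{Thm}

Together with the classical formula for $\fS_n$ (Proposition \ref{prop:cells}(3)), this contains \cite[Thm.~1.3]{BXX}. The case $w'\ne w$ is the extra statement for which hollow tableaux were introduced.

\subsection{The formula for GK dimensions}

Write $\lambda=\sum\lambda_k\ep_k$ in the usual coordinates, and put $\lambda^-=(\lambda_1,\dots,\lambda_n,-\lambda_n,\dots,-\lambda_1)$. For a sequence $\gamma$ of complex numbers and $z\in\C/\Z$, let $\gamma_{(z)}$ be the subsequence of entries lying in $z$. Let $Z\subset\C/\Z$ contain one element from each pair $\{z,-z\}$ with $z\ne-z$.

\begin{Thm}\label{thm2}
Let $\lambda\in\mathfrak h^*$ be arbitrary. If $\Phi=A_{n-1}$, then
\[
\gkd L(\lambda)=\frac{n(n-1)}2-\sum_{z\in\C/\Z}F_a(\lambda_{(z)}).
\]
In the other types, put $\gamma=\lambda^-$ and $\Sigma=\sum_{z\in Z}F_a(\gamma_{(z)})$. Then
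\[
\gkd L(\lambda)=\begin{cases}
n^2-F_b(\gamma_{(0)})-F_b(\gamma_{(1/2)})-\Sigma&\text{if }\Phi=B_n,\\
n^2-F_b(\gamma_{(0)})-F_d(\gamma_{(1/2)})-\Sigma&\text{if }\Phi=C_n,\\
n^2-n-F_d(\gamma_{(0)})-F_d(\gamma_{(1/2)})-\Sigma&\text{if }\Phi=D_n.
\end{cases}
\]
\end{Thm}

For integral $\lambda$ only one coset occurs, and we get $n^2-F_b(\lambda^-)$ in types $B_n,C_n$ and $n^2-n-F_d(\lambda^-)$ in type $D_n$. This is \cite[Thm.~1.5]{BXX}, and the general case is \cite[Thm.~5.7]{BXX}. (The sum there, over $0\le\operatorname{Re}z\le\frac12$, must be read as counting each pair $\{z,-z\}$ once.)

\begin{ex}
For $\lambda=(2,0,1,-1)$ we find $p(\lambda^-)=(3,3,1,1)$. The odd boxes lie in rows $1,2,2,4$ and the even boxes in rows $1,1,2,3$. So $\gkd L(\lambda)$ is $16-5=11$ for $B_4$ and $C_4$, and $12-3=9$ for $D_4$.
\end{ex}

\subsection{The method and its sources}

Consider the real Hecke algebra of $W_n$ with parameter $y$ for $t$ and $xy$ for the $s_k$. Its simple components are labelled by partitions of $2n$, and they are mutually orthogonal when the $T_w$ are taken to be orthonormal. We ask in which components the unit vector $T_w$ ends up as $v\to0$ along three paths:
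\[
\begin{array}{c|c|c}
(x,y)&\text{meaning}&\aff\text{-invariant of the component }p\\ \hline
(v,v)&\text{type $A_{2n-1}$ folded}&F_a(p)\\
(1,v)&\text{type $B_n$}&F_b(p)\\
(v,1)&\text{type $D_n$ extended by $t$}&F_d(p)
\end{array}
\]
On the first path, the type $A$ formula shows that $T_w$ ends up in the component $p_w$. The Jucys--Murphy eigenvalues show that the odd boxes of the label survive the move to the second path, and that the even boxes survive the move to the third.

Several of the ideas are borrowed. Folding is due to Lusztig \cite[Ch.~16]{Lu03}, and its relation to Robinson--Schensted shapes is studied in \cite{BGIL}. Lemma \ref{lem:limit} is a form of the method of leading coefficients \cite{Lu03,Ge}. Lemma \ref{lem:domino} is the known link between evacuation and dominoes \cite{vL}. Building idempotents from Jucys--Murphy elements goes back to Murphy \cite{Mu}. Dos Santos--Parkinson \cite{DP} use the boundedness of orthogonal projections to exclude poles in one variable. Semicontinuity in the parameters was conjectured for cells in \cite{BGIL,Bo} and proved for Rouquier blocks by Chlouveraki \cite{Ch}; we use neither statement. What appears to be new is Proposition \ref{prop:move} and its use to derive the equal parameter formulas from type $A$.

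\subsection{Organization}

The results that we quote are stated in \S\ref{sec:pre}. None of them evaluates $\aff(w)$ for equal parameters in type $B$ or $D$, and no result of \cite{BXX} is used. Theorem \ref{thm1} is proved in \S\ref{sec:af}, and Theorem \ref{thm2} in \S\ref{sec:gk}.

\section{Preliminaries}\label{sec:pre}

\subsection{The $\aff$-function}\label{subsec:a}

Let $W$ be a Weyl group with a positive weight function $\varphi$. Its Hecke algebra $\cH$ over $\Z[v^{\pm1}]$ has the standard basis $T_w$, with $(T_s-v^{\varphi(s)})(T_s+v^{-\varphi(s)})=0$ for simple reflections $s$. We use the Kazhdan--Lusztig basis with
\begin{equation}\label{eq:KL}
C_w\in T_w+\sum_{u\in W}v\Z[v]\,T_u,
\end{equation}
which is $(-1)^{\ell(w)}c_w^\dagger$ in the notation of \cite{Lu03}. Then $\aff(w)$ is the largest degree of the coefficient of $C_w$ in a product $C_uC_{u'}$. It is invariant under $w\mapsto w^{-1}$ and additive on direct products. For a simple module $E$ of $\Q(v)\otimes\cH$, the invariant $\aff_E$ is the least integer such that $v^{\aff_E}\operatorname{tr}(T_w,E)\in\Q[v]$ for all $w$.

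We take $\varphi=\ell$, with one exception. This is the \emph{quasi-split case} $W=W_n$, $\varphi(t)=1$, $\varphi(s_k)=2$, in which $\varphi$ is the restriction of the length function of $\fS_{2n}$.

\begin{Prop}[Lusztig]\label{prop:cells}\leavevmode
\begin{itemize}
\item[(1)] If $\varphi=\ell$, or in the quasi-split case, the $C_w$ with $\aff(w)\ge i$ span the sum of those simple components of $\Q(v)\otimes\cH$ whose simple module has $\aff_E\ge i$.
\item[(2)] The quasi-split $\aff$-function of $W_n$ is the restriction of the $\aff$-function of $\fS_{2n}$.
\item[(3)] In $\fS_n$ we have $\aff(w)=F_a((w(1),\dots,w(n)))$.
\end{itemize}
\end{Prop}

Part (1) is property P4 together with Proposition 20.6 and Lemma 21.2 of \cite{Lu03}; the properties P1--P15 are proved for our cases in Chapters 15 and 16 there. Part (2) is \cite[Lem.~16.5]{Lu03}. For (3), see for example \cite{BX}.

For real $v>0$, give the specialized real algebra the inner product in which the $T_w$ are orthonormal. Left multiplication by $T_s$ is symmetric, so the orthogonal complement of a left ideal is a left ideal. Hence the primitive central idempotents $e_E$ act as mutually orthogonal projections, and
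\begin{equation}\label{eq:one}
\sum_E\|e_ET_w\|^2=1.
\end{equation}
The same holds for any positive real parameters.

\subsection{The two-parameter algebra}\label{subsec:two}

For real $x,y>0$ with $xy\ne1$, let $\cH_n$ be the real Hecke algebra of $W_n$ with
\[
(T_t-y)(T_t+y^{-1})=0,\qquad (T_{s_k}-xy)(T_{s_k}+(xy)^{-1})=0.
\]
Its Jucys--Murphy elements are $J_1=T_t$ and $J_{k+1}=T_{s_k}J_kT_{s_k}$.

\begin{Prop}[Hoefsmit; see {\cite{AK} and \cite[\S10.1]{GP}}]\label{prop:hoef}
The algebra $\cH_n$ is split semisimple, and its simple modules are labelled by the bipartitions $(\mu,\nu)$ of $n$. Restriction to $\cH_{n-1}$ removes one box in all possible ways. The module $(\mu,\nu)$ has a basis indexed by the standard bitableaux of this shape. If $k$ occupies a box of content $c$, then $J_k$ acts on the basis vector by $y(xy)^{2c}$ when the box is in $\mu$, and by $-y^{-1}(xy)^{2c}$ when it is in $\nu$.
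\end{Prop}

We relabel these modules by means of $2$-quotients \cite[\S2.7]{JK}. Let $\cP_n$ be the set of partitions of $2n$ that can be built from $\emptyset$ by adding dominoes (pairs of adjacent boxes) one at a time. Fix $m\ge n$. The bijection $p\leftrightarrow(\mu,\nu)$ between $\cP_n$ and bipartitions of $n$ is defined by requiring that the numbers $h_k=p_k+2m-k$, for $1\le k\le2m$, be a rearrangement of
\[
2(\mu_k+m-k)+1,\quad 2(\nu_k+m-k)\qquad(1\le k\le m).
\]
Adding a box of content $c$ to $\mu$ (resp.\ $\nu$) adds to $p$ a domino with contents $2c,2c+1$ (resp.\ $2c,2c-1$). Write $E_p$ for the simple module and $e_p$ for its central idempotent. Proposition \ref{prop:hoef} now says that restriction removes a domino, and that $E_p$ has a basis indexed by the ways of building $p$ from dominoes, on which
\begin{equation}\label{eq:JM}
J_k^2\ \text{ acts by }\ x^{2c}y^{2d}.
\end{equation}
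Here $c$ is the even and $d$ the odd content of the $k$-th domino, so $|c-d|=1$.

If $(x,y)=(v,1)$, then $T_tT_w=T_{tw}$ for all $w$, and the $T_w$ with $w\in W_n'$ span the Hecke algebra $\cH_n'$ of type $D_n$, with its standard basis.

\begin{Lem}\label{lem:aE}
Let $p\in\cP_n$. The $\aff$-invariant of $E_p$ is $F_a(p)$ for $(x,y)=(v,v)$, and $F_b(p)$ for $(x,y)=(1,v)$. For $(x,y)=(v,1)$, each simple $\cH'_n$-submodule of $E_p$ has $\aff$-invariant $F_d(p)$.
\end{Lem}

\begin{proof}
Write $(x,y)=(v^i,v^j)$. Let $A(\mu,\nu)$ be the sum of the minima of all unordered pairs from the list
\[
(i+j)(\mu_k+m-k)+j,\quad(i+j)(\nu_k+m-k)\qquad(1\le k\le m).
\]
Lusztig's formula says that in all three cases the invariant is $A(\mu,\nu)-A(\emptyset,\emptyset)$; see \cite[Prop.~22.14]{Lu03} and \cite[\S\S4.5, 4.6]{Lu84}. (In type $B$ with equal parameters his symbol has a further entry $0$, which contributes nothing.) In decreasing order the list is $i\lfloor h_k/2\rfloor+j\lceil h_k/2\rceil$, for $1\le k\le 2m$, so
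\[
A(\mu,\nu)=\sum_k(k-1)\bigl(i\lfloor h_k/2\rfloor+j\lceil h_k/2\rceil\bigr).
\]
The contents in row $k$ of $p$ are the numbers $h-2m$ with $2m-k<h\le h_k$. So, compared with the empty partition, $\lfloor h_k/2\rfloor$ grows by the number of even boxes in that row, and $\lceil h_k/2\rceil$ by the number of odd boxes. The invariant is therefore $iF_d(p)+jF_b(p)$.
\end{proof}

\subsection{GK dimensions}

Let $\Phi_{[\lambda]}=\{\alpha\in\Phi\mid\langle\lambda,\alpha^\vee\rangle\in\Z\}$, with positive roots $\Phi_{[\lambda]}^+=\Phi_{[\lambda]}\cap\Phi^+$ and Weyl group $W_{[\lambda]}$. A weight $\xi$ is \emph{anti-dominant} if $\langle\xi,\alpha^\vee\rangle\notin\Z_{>0}$ for all $\alpha\in\Phi^+$. We use Lusztig's formula for GK dimensions in the following form.

\begin{Prop}[{\cite[Prop.~3.8]{BX}}]\label{prop:gk}
Let $u$ be the shortest element of $W_{[\lambda]}$ such that $u\lambda$ is anti-dominant. Then $\gkd L(\lambda)=|\Phi^+|-\aff(u)$, where $\aff$ is computed in $W_{[\lambda]}$.
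\end{Prop}

\section{Formulas for $\aff$-functions}\label{sec:af}

All limits in this section are taken as the real number $v>0$ tends to $0$.

\subsection{Reading $\aff(w)$ from $T_w$}

\begin{Lem}\label{lem:limit}
In the setting of Proposition \ref{prop:cells}(1), $e_ET_w\to0$ unless $\aff_E=\aff(w)$.
\end{Lem}

\begin{proof}
For small $v$, the sum $e_{\ge i}$ of the $e_E$ with $\aff_E\ge i$ acts as the orthogonal projection onto the span of the $C_u$ with $\aff(u)\ge i$. By \eqref{eq:KL} we have $C_u\to T_u$, so this projection tends to the orthogonal projection onto the span of the $T_u$ with $\aff(u)\ge i$. Taking $i=\aff(w)$ gives $(e_{\ge i}-e_{\ge i+1})T_w\to T_w$. Now use \eqref{eq:one}.
\end{proof}

\subsection{The quasi-split case}

For $w\in W_n$, let $w_1\in W_{n-1}$ be the element such that ${}^-w_1$ is obtained from ${}^-w$ by deleting the entries $\pm n$. Then $w=w_1w_2$, where $w_2$ is the shortest element of $W_{n-1}w$.

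\begin{Lem}\label{lem:domino}
The shape $p_w$ is obtained from $p_{w_1}$ by adding a domino. In particular, $p_w\in\cP_n$.
\end{Lem}

\begin{proof}
We use three standard facts about a sequence of distinct numbers and its insertion tableau \cite[Chs.~1--3]{Fu}. Deleting the largest entry of the sequence deletes it from the tableau. Deleting the smallest entry deletes it from the tableau and fills the hole by a jeu de taquin slide. Reversing and negating the sequence does not change the shape.

The last operation fixes ${}^-w$ and exchanges $n$ with $-n$. So deleting $n$ and deleting $-n$ give the same shape. Thus the slide that removes $-n$ vacates the box containing $n$, and its last step moves $n$ to an adjacent box. Deleting $n$ afterwards vacates that box as well.
\end{proof}

\begin{Prop}\label{prop:diag}
Along $(x,y)=(v,v)$ we have $\|e_{p_w}T_w\|\to1$ for every $w\in W_n$.
\end{Prop}

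\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By \eqref{eq:one}, it suffices to show that $e_qT_w\not\to0$ implies $q=p_w$.

Put $r=p_{w_1}$, so that $e_r\in\cH_{n-1}$. The map $h\mapsto hT_{w_2}$ is an isometry from $\cH_{n-1}$ into $\cH_n$, because it sends $T_u$ to $T_{uw_2}$. By induction, $(1-e_r)T_w=(1-e_r)T_{w_1}T_{w_2}\to0$. Hence $e_qe_r\ne0$, and so $q$ is obtained from $r$ by adding a domino. The same is true of $p_w$, by Lemma \ref{lem:domino}.

Let $\aff$ be the quasi-split $\aff$-function. Lemmas \ref{lem:aE} and \ref{lem:limit} give $F_a(q)=\aff(w)$, and Proposition \ref{prop:cells}(2),(3) gives $\aff(w)=F_a(p_w)$. A horizontal domino in row $k$ increases $F_a$ by $2k-2$, and a vertical domino in rows $k,k+1$ increases it by $2k-1$. So the increase determines the domino added to $r$, and $q=p_w$.
\end{proof}

\subsection{Moving the parameters}

For $p\in\cP_n$, define
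\[
e_p\od=\sum_{q\od=p\od}e_q,\qquad e_p\ev=\sum_{q\ev=p\ev}e_q,
\]
where $q$ runs over $\cP_n$.

\begin{Prop}\label{prop:move}
Let $p\in\cP_n$ and $w\in W_n$. Then $\|e_p\od T_w\|$ has the same limit along $(v,v)$ and along $(1,v)$. Likewise, $\|e_p\ev T_w\|$ has the same limit along $(v,v)$ and along $(v,1)$.
\end{Prop}

\begin{proof}
We prove the first statement. The second is obtained by exchanging $x$ with $y$ and odd with even throughout, which preserves \eqref{eq:JM}.

First treat $x,y$ as indeterminates. For odd $d$ with $|d|<2n$, let $g_d(X)$ be the monic quadratic polynomial whose roots are $x^{2c}y^{2d}$ with $c=d\pm1$. If $d<d'$ are odd, $c=d\pm1$ and $c'=d'\pm1$, then $c\le d+1\le d'-1\le c'$. So in
\[
x^{2c}y^{2d}-x^{2c'}y^{2d'}=x^{2c}y^{2d}\bigl(1-x^{2(c'-c)}y^{2(d'-d)}\bigr)
\]
the last factor is a polynomial that equals $1$ at $y=0$. Let $D$ be the product of all these factors. Then $D\in\R[x,y]$ and $D(x,0)=1$. Over $R=\R[x^{\pm1},y^{\pm1},D^{-1}]$ the polynomials $g_d$ are pairwise comaximal. The Chinese remainder theorem gives $f_d\in R[X]$ with $f_d\equiv1\pmod{g_d}$ and $f_d\equiv0\pmod{g_{d'}}$ for $d'\ne d$.

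Now specialize at any $x,y>0$ with $xy\neq1$ and $D(x,y)\ne0$. By \eqref{eq:JM}, $f_d(J_k^2)$ fixes the basis vectors whose $k$-th domino has odd content $d$, and it kills the others. A Young diagram meets each diagonal in an initial segment, so the multiset of odd contents of a diagram determines its set of odd boxes. Hence
\[
e_p\od=\sum f_{d_1}(J_1^2)\cdots f_{d_n}(J_n^2),
\]
where $(d_1,\dots,d_n)$ runs over the distinct orderings of the odd contents of $p$. It follows that
\[
\|e_p\od T_w\|^2=N(x,y)/D(x,y)^M
\]
for some Laurent polynomial $N$ and some $M\ge0$.

The left side lies in $[0,1]$. By continuity, $|N|\le|D|^M$ for all $x,y>0$. Thus $N$ stays bounded when either variable tends to $0$ and the other is fixed, so $N$ is a polynomial. Letting $y\to0$ gives $|N(x,0)|\le1$ for all $x>0$, so $N(x,0)$ is constant. Therefore $N/D^M$ is continuous at $(0,0)$ and at $(1,0)$, and takes the same value at both points.
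\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Put $p=p_w$. Along $(v,v)$, both $\|e_p\od T_w\|$ and $\|e_p\ev T_w\|$ tend to $1$, by Proposition \ref{prop:diag}.

(1) By Proposition \ref{prop:move}, $\|e_p\od T_w\|\to1$ along $(1,v)$. So along this path $e_qT_w\not\to0$ for some $q$ with $q\od=p\od$. Lemmas \ref{lem:limit} and \ref{lem:aE} give $\aff(w)=F_b(q)=F_b(p)$.

(2) In the same way, along $(v,1)$ we have $e_qT_w\not\to0$ for some $q$ with $q\ev=p\ev$. On this path, left multiplication by $T_t$ is an isometry that commutes with $e_q$, so $\|e_qT_w\|=\|e_qT_{w'}\|$. Let $e'$ be the sum of the primitive central idempotents of $\cH_n'$ with $\aff$-invariant $F_d(q)$. Lemma \ref{lem:aE} gives $e_qe'=e_q$, whence
\[
\|e'T_{w'}\|\ge\|e_qe'T_{w'}\|=\|e_qT_w\|\not\to0.
\]
Lemma \ref{lem:limit}, applied to $W_n'$, gives $\aff(w')=F_d(q)=F_d(p)$. \qed

\begin{Rem}
Along $(v,1)$, both $\|e\ev_{p_w}T_w\|$ and $\|e\ev_{p_{tw}}T_w\|=\|e\ev_{p_{tw}}T_{tw}\|$ tend to $1$. The two projections are therefore not orthogonal, and so $p_w\ev=p_{tw}\ev$. The same argument applies to $wt$. This recovers the statement about shapes in the hollow tableau theorem \cite[Thm.~4.10]{BXX}.
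\end{Rem}

\section{GK dimensions of highest weight modules}\label{sec:gk}

In this section we prove Theorem \ref{thm2}. Let $\Psi$ be the set of $\alpha\in\Phi^+_{[\lambda]}$ with $\langle\lambda,\alpha^\vee\rangle>0$. If $u\in W_{[\lambda]}$ and $u\lambda$ is anti-dominant, then $u$ makes every root of $\Psi$ negative. Conversely, if $\Psi$ is exactly the set of roots in $\Phi_{[\lambda]}^+$ that $u$ makes negative, then $u\lambda$ is anti-dominant. Such a $u$ is therefore the element in Proposition \ref{prop:gk}. We construct it on each factor of $W_{[\lambda]}$.

\subsection{The integral root system}

Let $\Phi=B_n$, $C_n$ or $D_n$, and consider the list of vectors
\[
\ep_1,\dots,\ep_n,-\ep_n,\dots,-\ep_1.
\]
Pairing it with $\lambda$ gives $\gamma=\lambda^-$. Up to positive scalars, the positive roots are the differences $\eta-\eta'$ with $\eta$ before $\eta'$ in the list, the case $\eta'=-\eta$ being excluded in type $D$. For $\eta'\ne-\eta$, the root $\eta-\eta'$ lies in $\Phi_{[\lambda]}$ if and only if $(\lambda,\eta)-(\lambda,\eta')\in\Z$. The roots proportional to $\eta$ lie in $\Phi_{[\lambda]}$ if and only if $(\lambda,\eta)\in\frac12\Z$ in type $B$, or $(\lambda,\eta)\in\Z$ in type $C$.

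So $\Phi_{[\lambda]}$ is an orthogonal union of subsystems, one for each $z\in Z\cup\{0,\frac12\}$, built on the sublist of those $\eta$ with $(\lambda,\eta)\in z$. The subsystem has type $A$ for $z\in Z$. For $z=0$ and $z=\frac12$, the two types are $(B,B)$, $(C,D)$ or $(D,D)$ according as $\Phi=B_n$, $C_n$ or $D_n$.

For $\Phi=A_{n-1}$ we use the list $\ep_1,\dots,\ep_n$ and $\gamma=\lambda$, and obtain one subsystem of type $A$ for each $z\in\C/\Z$.

\subsection{Proof of Theorem \ref{thm2}}

Fix one of these subsystems. Write its sublist as $\eta_1,\dots,\eta_r$ in type $A$, and as $\eta_{-r},\dots,\eta_{-1},\eta_1,\dots,\eta_r$ otherwise; in the latter case $\eta_{-k}=-\eta_k$. Its Weyl group is $\fS_r$, $W_r$ or $W_r'$, acting on the indices, with the standard generators as simple reflections. The numbers $\delta_k=(\lambda,\eta_k)$ form the sequence $\gamma_{(z)}$.

Let $u$ be the standardization of this sequence, that is, the unique permutation of the indices such that
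\[
u(j)>u(k)\iff\delta_j>\delta_k\qquad\text{for all }j<k.
\]
Then $u$ and $\gamma_{(z)}$ have the same Robinson--Schensted shape. Moreover, $u$ makes a positive root of the subsystem negative exactly when that root lies in $\Psi$. In types $B$, $C$ and $D$ the permutation $k\mapsto-u(-k)$ satisfies the same condition, because $\delta_{-k}=-\delta_k$. Hence $u\in W_r$.

In types $A$, $B$ and $C$, the element $u$ is the required factor. Its $\aff$-value is $F_a(\gamma_{(z)})$ in type $A$, by Proposition \ref{prop:cells}(3), and $F_b(\gamma_{(z)})$ in types $B$ and $C$, by Theorem \ref{thm1}(1). In type $D$, the element $t$ permutes the positive roots, so the required factor is the one of $u$, $tu$ that lies in $W_r'$. Its $\aff$-value is $F_d(\gamma_{(z)})$, by Theorem \ref{thm1}(2).

Since $\aff$ is additive on direct products, Proposition \ref{prop:gk} now gives Theorem \ref{thm2}. \qed

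\end{document}
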